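\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\re{{\mathbb R}}
\def\Div{\operatorname{div}}
\def\gv{\nabla^{\mathrm v}}
\def\gh{\nabla^{\mathrm h}}
\def\dv{\Div^{\mathrm v}}
\def\dhor{\Div^{\mathrm h}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}

\begin{document}
\title[Entropy production in higher dimensions]{Entropy production and the cohomological equation for thermostats in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in any dimension a Gaussian thermostat with nonpositive Weyl curvature, or more generally with no conjugate points for the symmetrized Jacobi equation, preserves a smooth volume only if the external field has a global potential. Negative Weyl curvature implies the Anosov property, contrary to a conjecture of Wojtkowski, and allows us to solve the cohomological equation for tensors of every rank. On the other hand, the theorem of Dairbekov and Paternain on the cohomological equation of generalized Anosov thermostats on surfaces is false in every dimension greater than two.
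\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, let $E$ be a vector field on $M$ and let $\theta$ be the dual 1-form. All data are smooth. The {\it Gaussian thermostat} with external field $E$ is the flow $\phi$ on the unit sphere bundle $\pi:SM\to M$ defined by
\begin{equation}\label{eqt}
\nabla_{\dot\gamma}\dot\gamma=E-\theta(\dot\gamma)\,\dot\gamma .
\end{equation}
We write $F$ for its generator and regard 1-forms as functions on $SM$. The divergence of $F$ with respect to the Liouville measure $\mu$ is $-(n-1)\theta$. So the measure $e^{(n-1)u}\mu$ is invariant exactly when
\begin{equation}\label{coh}
Fu=\theta .
\end{equation}
This equation is solvable if $E$ has a global potential, that is, if $\theta$ is exact.

The {\it entropy production} of an SRB measure $\rho$ is
\[e_\phi(\rho)=-\int\Div F\,d\rho=(n-1)\int\theta\,d\rho .\]
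It is nonnegative by a theorem of Ruelle \cite{Ru}. If $\phi$ is Anosov, it vanishes if and only if (\ref{coh}) has a smooth solution \cite[Lemma 3.1]{DP2}. The problem is to decide whether this forces $\theta$ to be exact.

The case of closed $\theta$ was treated in \cite{BGM,W1,DP2}. For $n=2$, Dairbekov and Paternain \cite[Theorem A]{DP1} gave a positive answer for every Anosov Gaussian thermostat. For $n\geq3$ and general $\theta$ they did so near equilibrium, where they also allow magnetic forces, and under the assumption
\begin{equation}\label{old}
K_w(\Pi)+\tfrac14|E_\Pi|^2<0\quad\text{for all 2-planes }\Pi
\end{equation}
\cite[Theorems A and B]{DP2}. Here $E_\Pi$ is the orthogonal projection of $E$ to $\Pi$, and
\[K_w(\Pi)=K(\Pi)-\Div_\Pi E-|E|^2+|E_\Pi|^2\]
is the sectional curvature of the Weyl connection whose geodesics are the trajectories of (\ref{eqt}) \cite{W2,W3}.

The transversal Jacobi fields of $\phi$, suitably rescaled, solve $y''-\theta y'+Ry=0$, where $R$ is the curvature operator recalled in Section \ref{prel}. It need not be symmetric if $n\ge3$. Let $S$ be its symmetric part. We say that $\phi$ has {\it no symmetrized conjugate points} if along every orbit no nontrivial solution of
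\begin{equation}\label{sym}
y''-\theta y'+Sy=0
\end{equation}
vanishes twice. This holds whenever $K_w\le0$.

\medskip

\noindent{\bf Theorem A.} {\it Let $\phi$ be a Gaussian thermostat with no symmetrized conjugate points, in any dimension. Then $\phi$ preserves a smooth volume if and only if $E$ has a global potential. If $\phi$ is Anosov and $E$ has no global potential, every SRB measure has positive entropy production.}

\medskip

On a surface $R=S$, and for an Anosov flow \cite[Lemma 4.1]{DP1} provides a nowhere vanishing solution of (\ref{sym}) along each orbit. By Sturm's theorem our hypothesis then holds. So Theorem A contains both \cite[Theorem A]{DP1} and \cite[Theorem B]{DP2}. The new point in the proof is to integrate a Pestov type identity against a weight built from the solution of (\ref{coh}). This cancels the terms responsible for $\frac14|E_\Pi|^2$ in (\ref{old}).

Condition (\ref{old}) is also Wojtkowski's criterion for the Anosov property. From $K_w<0$ alone he obtained the Anosov property for $n=2$ and a dominated splitting in general. He conjectured that for $n\ge3$ there are examples with $K_w<0$ which are not Anosov \cite[Conjecture 5.1]{W3}. There are none. Say that a function on $SM$ has {\it degree at most $m$} if on each fibre it is the restriction of a polynomial of degree at most $m$.

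\medskip

\noindent{\bf Theorem B.} {\it Let $\phi$ be a Gaussian thermostat with $K_w<0$, in any dimension.
\begin{enumerate}
\item[(i)] The flow $\phi$ is Anosov. Hence all its SRB measures have positive entropy production unless $E$ has a global potential.
\item[(ii)] If $u\in C^\infty(SM)$ and $Fu$ has degree at most $m$, where $m\ge1$, then $u$ has degree at most $m-1$. In particular, given a function $h$ and a 1-form $\sigma$ on $M$, the equation $Fu=h\circ\pi+\sigma$ has a smooth solution if and only if $h=0$ and $\sigma$ is exact.
\end{enumerate}}

\medskip

For $E=0$, part (ii) is due to Croke and Sharafutdinov \cite{CS}. For surfaces see \cite{AZ}, and for an earlier result on 1-forms in any dimension see \cite[Section 4]{DP2}. Our proof follows the Fourier method of \cite{GK,PSU,GPSU}.

A {\it generalized thermostat} is a vector field $F$ on $SM$ with $d\pi(F(x,v))=v$. Equivalently, the field $E$ in (\ref{eqt}) may depend on the velocity. It is {\it reversible} if $\iota_*F=-F$, where $\iota(x,v)=(x,-v)$. Dairbekov and Paternain derived their result on surfaces from \cite[Theorem B]{DP1}, which says that the last assertion of (ii) holds for {\it every} Anosov generalized thermostat when $n=2$. They left open whether this remains true in higher dimensions. It does not.

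\medskip

\noindent{\bf Theorem C.} {\it Let $n\ge3$ and let $F_0$ be a generalized thermostat on $(M,g)$. Let $h$ be a function and $\sigma$ a 1-form on $M$, with $h=0$ and $d\sigma\neq0$ on some nonempty open set. Then there is a generalized thermostat $F$ on $(M,g)$, smoothly orbit equivalent to $F_0$, for which
\[Fu=h\circ\pi+\sigma\]
has a smooth solution. If $F_0$ is reversible and $h=0$, then $F$ can be chosen reversible.}

\medskip

Smooth orbit equivalence preserves the Anosov property. Thus on a negatively curved manifold of dimension at least three, {\it every} non-closed 1-form is a coboundary for some reversible Anosov generalized thermostat. The construction is a convex integration in the manner of Nash, Kuiper and Gromov \cite{Gr}.

The thermostats of Theorem C are not claimed to be Gaussian. We do not settle whether the second assertion of Theorem A holds for all Anosov Gaussian thermostats with $n\ge3$. Theorem C shows that the route taken in \cite{DP1}, through arbitrary generalized thermostats, cannot lead to such a result.

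\section{Preliminaries}\label{prel}

Put $\Omega=d\theta$. Following \cite{PW}, we use the connection
\[D_XY=\nabla_XY+\theta(Y)X-\langle X,Y\rangle E .\]
It preserves $g$, and its unit speed geodesics are the solutions of (\ref{eqt}). Its torsion is $T(X,Y)=\theta(Y)X-\theta(X)Y$, so $\theta\circ T=0$. Let $\cR$ be its curvature tensor. The Weyl connection is $D+\theta\otimes\mathrm{Id}$. It is torsion free with curvature $\cR+\Omega\otimes\mathrm{Id}$, and $K_w(\Pi)=\langle\cR(e_1,e_2)e_2,e_1\rangle$ for an orthonormal basis $e_1,e_2$ of $\Pi$.

Let $N$ be the bundle over $SM$ with fibre $v^\perp$ at $(x,v)$. Define $R:N\to N$ by $Ry=\cR(y,v)v$, and put $S=(R+R^*)/2$. Take the first Bianchi identity of the Weyl connection for $a,b\in v^\perp$ and $v$, and pair it with $v$. This gives $\langle Rb,a\rangle-\langle Ra,b\rangle=\Omega(a,b)$, that is,
\begin{equation}\label{skew}
\langle(R^*-S)a,b\rangle=\tfrac12\Omega(a,b).
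\end{equation}

The field $F$ acts on sections of $N$ by $D$-differentiation along orbits, which we also denote by a prime. A tangent vector to $SM$ is described by its projection $\xi_0v+\xi$ to $M$ and its $D$-vertical part $\chi$, where $\xi,\chi\in N$. The definitions of torsion and curvature give the linearized flow (cf. \cite[(3.4)]{W3}):
\begin{equation}\label{lin}
\xi'=\chi-\theta\xi,\qquad\chi'=-R\xi,\qquad\xi_0'=\theta(\xi).
\end{equation}
Here and below $\theta$ without an argument means $\theta(v)$.

Let $\Theta$ be a primitive of $\theta$ along an orbit. Then $y=e^\Theta\xi$ solves $y''-\theta y'+Ry=0$. A solution of (\ref{sym}) satisfies
\[(e^{-\Theta}\langle y,y'\rangle)'=e^{-\Theta}(|y'|^2-\langle Sy,y\rangle).\]
Hence there are no symmetrized conjugate points when $K_w\leq0$.

Let $\gv$, $\dv$ and $\Delta=-\dv\gv$ be the gradient, divergence and Laplacian of the fibres of $SM$. Let $\delta$ be the horizontal covariant derivative defined by $D$. For a function $u$ we regard $\delta u$ as a vector and write $\delta u=(Fu)v+\gh u$, with $\gh u\in N$. For a section $W$ of $\pi^*TM$, let $\dhor W$ be the trace of $\delta W$. Finally, put $E^\perp=E-\theta v=\gv\theta$.

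\begin{Lemma}
For $u\in C^\infty(SM)$ and every smooth section $W$ of $\pi^*TM$,
\begin{align}
\gv Fu&=F\gv u+\gh u,\label{c1}\\
F\gh u&=\gh Fu+R^*\gv u+\theta\,\gh u-(Fu)E^\perp,\label{c2}\\
\dhor\gv u&=\dv\gh u+(n-1)Fu,\label{c3}\\
2\dhor\gv u&=F\Delta u-\Delta Fu+(n-1)Fu,\label{c4}\\
\int\dhor W\,d\mu&=(n-1)\int\theta(W)\,d\mu.\label{c5}
\end{align}
In particular, $\int Fu\,d\mu=(n-1)\int\theta u\,d\mu$.
\end{Lemma}

\begin{proof}
Extend $u$ to $TM\setminus\{0\}$ as a homogeneous function of degree zero. The derivative $\delta$ annihilates $g$ and $v$ and commutes with differentiation in $v$. The Euclidean gradient and Laplacian in $v$ of $\langle\delta u,v\rangle$ give (\ref{c1}) and (\ref{c4}). The Euclidean divergence in $v$ of $\delta u$ gives (\ref{c3}). Formula (\ref{c2}) is the Ricci identity
\[\delta^2u(v,Y)-\delta^2u(Y,v)=-\langle\cR(v,Y)v,\gv u\rangle-\langle\delta u,T(v,Y)\rangle,\qquad Y\in N.\]

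Trivialize $SM$ by a local orthonormal frame $e_i$. The horizontal lift of $e_i$ is $e_i$ plus an infinitesimal rotation of the fibre, so its $\mu$-divergence is the Riemannian divergence $\Div e_i$. On the other hand, the trace of $De_i$ is $\Div e_i+(n-1)\theta(e_i)$. Hence the horizontal lift of $W$ has $\mu$-divergence $\dhor W-(n-1)\theta(W)$, which proves (\ref{c5}). For the last assertion take $W=uv$.
\end{proof}

\section{An integral identity}

Throughout this section $u$ is a smooth solution of (\ref{coh}) and $Z=\gv u$.

\begin{Lemma}\label{eqZ}
For all $Y\in N$ we have $\langle F^2Z-\theta FZ+R^*Z,Y\rangle=\Omega(v,Y)$.
\end{Lemma}

\begin{proof}
By (\ref{c1}), $FZ=E^\perp-\gh u$. Applying $F$ and using (\ref{c2}), we obtain
\[F^2Z=FE^\perp-\gh\theta-R^*Z+\theta FZ .\]
Since $\theta\circ T=0$,
\[\langle FE^\perp-\gh\theta,Y\rangle=(D_v\theta)(Y)-(D_Y\theta)(v)=\Omega(v,Y).\qedhere\]
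\end{proof}

For smooth sections $Y_1,Y_2$ of $N$, set
\[Q(Y_1,Y_2)=\int\big(\langle FY_1,FY_2\rangle-\langle SY_1,Y_2\rangle\big)e^{(n-2)u}\,d\mu .\]
Apply the formula $\int Ff\,d\mu=(n-1)\int\theta f\,d\mu$ to $f=\langle FY_1,Y_2\rangle e^{(n-2)u}$. Since $Fu=\theta$, the result is
\begin{equation}\label{parts}
Q(Y_1,Y_2)=-\int\langle F^2Y_1-\theta FY_1+SY_1,Y_2\rangle\,e^{(n-2)u}\,d\mu .
\end{equation}

\begin{Theorem}\label{ident}
$Q(Z,Z)=0$.
\end{Theorem}

\begin{proof}
We have $\langle SZ,Z\rangle=\langle R^*Z,Z\rangle$. So (\ref{parts}) and Lemma \ref{eqZ} give
\[Q(Z,Z)=-\int\Omega(v,e^{(n-2)u}\gv u)\,d\mu .\]
On each fibre $e^{(n-2)u}\gv u$ is a gradient. The vector field dual to $\Omega(v,\cdot)$ is an infinitesimal rotation of the fibre, and so has divergence zero. The integral over each fibre therefore vanishes.
\end{proof}

\begin{Lemma}\label{pos}
If $\phi$ has no symmetrized conjugate points, then $Q(Y,Y)\ge0$ for every smooth section $Y$ of $N$.
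\end{Lemma}

\begin{proof}
Along the orbit of $z\in SM$ we may take $\Theta(t)=u(\phi_tz)$. Equation (\ref{sym}) has the self-adjoint form $(e^{-\Theta}y')'+e^{-\Theta}Sy=0$. By Jacobi's theorem, the absence of conjugate points implies
\[\int_\re e^{-u(\phi_tz)}\big(|y'|^2-\langle Sy,y\rangle\big)\,dt\ge0\]
for all compactly supported $y$. Take $y(t)=b(t/L)Y(\phi_tz)$, where $b\in C_c^\infty(\re)$ and $\int b^2=1$. Integrating in $z$ against the invariant measure $e^{(n-1)u}\mu$ gives $L\,Q(Y,Y)+O(1)\geq0$. Now let $L\to\infty$.
\end{proof}

\section{Proof of Theorem A}

By the facts recalled in the introduction, it suffices to show that $\theta$ is exact if (\ref{coh}) has a smooth solution $u$.

The symmetric form $Q$ is nonnegative and $Q(Z,Z)=0$. Hence $Q(Z,\cdot)=0$, and (\ref{parts}) gives $F^2Z-\theta FZ+SZ=0$. Comparing this with Lemma \ref{eqZ} and using (\ref{skew}), we find
\[\Omega(v-\tfrac12Z,Y)=0\quad\text{for all }Y\in v^\perp .\]
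The vector $v-\frac12Z$ spans $T_xM$ together with $v^\perp$, so it lies in $\ker\Omega_x$. If $\Omega_x\ne0$, we can choose $v$ orthogonal to $\ker\Omega_x$. This contradicts $\langle v-\frac12Z,v\rangle=1$. Therefore $\theta$ is closed.

On the universal cover write $\theta=df$. The Weyl connection is then the Levi-Civita connection of $\tilde g=e^{2f}g$, so the trajectories of $\phi$ are the geodesics of $\tilde g$ up to parametrization. By (\ref{coh}), $f$ varies by at most $2\max|u|$ along any trajectory. So every half-trajectory has infinite $\tilde g$-length, and $\tilde g$ is complete. By the Hopf--Rinow theorem any two points lie on a common trajectory, and hence $f$ is bounded. All periods of $\theta$ must then vanish. \qed

\section{Proof of Theorem B}

Fix $k>0$ with $K_w\le-k$.

\subsection{The Anosov property}
The first two equations of (\ref{lin}) describe the action of $d\phi_t$ on $T(SM)/\re F\cong N\oplus N$. Write $\zeta=(\xi,\chi)$. As in \cite{W2,W3}, consider $J=\langle\xi,\chi\rangle$, for which
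\[J'=|\chi|^2-\langle R\xi,\xi\rangle-\theta J .\]
The term $\theta J$ has no sign. It disappears if we pass to $\Lambda=J/|\xi|$. Indeed, where $\xi\neq0$ we have $|\xi|'=\Lambda-\theta|\xi|$, and so by the Cauchy--Schwarz inequality
\begin{equation}\label{lyap}
\Lambda'=\frac{|\chi|^2-\Lambda^2-\langle R\xi,\xi\rangle}{|\xi|}\ge k|\xi| .
\end{equation}

If $J=0$ and $\zeta\ne0$, then $J'>0$. So for $t>0$ the flow maps the nonzero vectors of the cone $\{J\ge0\}$ into $\{J>0\}$. By compactness there is $c>0$ such that $J\ge c|\zeta|^2$ on the image of this cone at time $1$, and hence at all times $t\ge1$. On these images
\[|\xi|\ge c|\zeta|,\qquad c|\zeta|\le\Lambda\le|\zeta| ,\]
so (\ref{lyap}) yields $\Lambda'\ge kc\Lambda$. Thus there are $C,\lambda>0$ such that
\begin{equation}\label{grow}
|\zeta(t)|\ge C^{-1}e^{\lambda t}|\zeta(0)|\quad\text{if }J(0)\ge0\text{ and }t\ge0 .
\end{equation}
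By reversibility, the same holds in backward time for the cone $\{J\le0\}$. In particular, no nonzero solution is bounded on $\re$.

Given $z\in SM$, push the subspace $\{\chi=0\}$ at $\phi_{-t}z$ forward to $z$, and let $E^u(z)$ be a limit point of these subspaces as $t\to\infty$. It has dimension $n-1$ and its whole backward orbit lies in $\{J\geq0\}$. By (\ref{grow}) it is uniformly exponentially contracted in backward time. Define $E^s(z)$ symmetrically.

Since there are no bounded solutions, $E^u\oplus E^s=N\oplus N$. For the same reason $E^u$ and $E^s$ consist precisely of the vectors with bounded backward, respectively forward, orbit. So they are invariant. Lift $E^s$ to $T(SM)$ by setting $\xi_0(0)=-\int_0^\infty\theta(\xi)\,dt$, and lift $E^u$ similarly. By the third equation of (\ref{lin}), the lifts are invariant and satisfy the same exponential estimates. Hence $\phi$ is Anosov, and the rest of (i) follows from Theorem A.

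\subsection{The cohomological equation}
Let $H_m\subset C^\infty(SM)$ be the space of fibrewise spherical harmonics of degree $m$. On it $\Delta=m(m+n-2)$. In a local orthonormal frame, $F=\sum v_i\,e_i^{\mathrm h}$, where the horizontal lifts $e_i^{\mathrm h}$ commute with $\Delta$. Hence $F=F_++F_-$, with $F_\pm:H_m\to H_{m\pm1}$. Below, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$.

\begin{Lemma}\label{high}
There is $C>0$ such that for all large $m$ and all $u\in H_m$,
\[(2m+C)\|F_+u\|^2\ge(2m-C)\|F_-u\|^2+\tfrac k2m^2\|u\|^2 .\]
\end{Lemma}

\begin{proof}
Put $f=Fu$, $f_\pm=F_\pm u$, $Z=\gv u$ and $P=\gh u$. By (\ref{c4}) and (\ref{c3}),
\begin{equation}\label{divs}
\begin{aligned}
\dhor Z&=-mf_++(m+n-2)f_-,\\
\dv P&=-(m+n-1)f_++(m-1)f_- .
\end{aligned}
\end{equation}
Pairing (\ref{c1}) with $P$ gives $-(f,\dv P)=(FZ,P)+\|P\|^2$. By (\ref{c5}) and (\ref{c2}),
\begin{align*}
(FZ,P)&=-(Z,FP)+(n-1)(\theta Z,P)\\
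&=-(Z,\gh f)-(RZ,Z)+(n-2)(\theta Z,P)+(\theta(Z),f)\\
&=(\dhor Z,f)-(RZ,Z)+(n-2)\mathcal E ,
\end{align*}
where $\mathcal E=(\theta Z,P)-(\theta(Z),f)$. Substituting (\ref{divs}), we obtain
\[(2m+n-1)\|f_+\|^2-(2m+n-3)\|f_-\|^2=\|P\|^2-(RZ,Z)+(n-2)\mathcal E .\]
Now $\|Z\|^2=m(m+n-2)\|u\|^2$, so $-(RZ,Z)\ge km^2\|u\|^2$. Since $\theta Z=\gv(\theta u)-uE^\perp$,
\[(\theta Z,P)=-(\theta u,\dv P)-(uE^\perp,P).\]
By (\ref{divs}) again, with constants independent of $m\geq1$,
\begin{align*}
(n-2)|\mathcal E|&\le C_1m\|u\|\|f\|+C_1\|u\|\|P\|\\
&\le\|P\|^2+(\tfrac k4m^2+C_2)\|u\|^2+C_2\|f\|^2 .
\end{align*}
The lemma follows because $\|f\|^2=\|f_+\|^2+\|f_-\|^2$.
\end{proof}

Low degrees are handled by a maximum principle.

\begin{Lemma}\label{ckt}
If $m\ge1$, $u\in H_m$ and $F_+u=0$, then $u=0$.
\end{Lemma}

\begin{proof}
Let $p$ be the field of harmonic homogeneous polynomials which restricts to $u$. The hypothesis says that $(D_vp)(v)$ is divisible by $|v|^2$, so it vanishes on complex null vectors.

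On the bundle of orthonormal frames $(e_1,\dots,e_n)$, put $\zeta=e_1+ie_2$ and $q=p(\zeta)$. Let $B_j$ be the horizontal lift of $e_j$ to this bundle. Then $(B_1+iB_2)q=0$. Suppose $u\ne0$. A nonzero harmonic polynomial is not divisible by $|v|^2$, so $q\not\equiv0$. Consider a maximum point of $|q|$ and a branch $\psi=\log q$ near it.

At this point all first derivatives of $\psi$ are purely imaginary. The equation $(B_1+iB_2)\psi=0$ then gives $B_1\psi=B_2\psi=0$. Next, every $\eta$ in the complex span of $e_3,\dots,e_n$ equals $A\zeta$ for some real skew-symmetric $A$. So $dp_\zeta(\eta)/q$ is imaginary for all such $\eta$, and by complex linearity it is zero.

Write $K_w$ for the curvature of the plane spanned by $e_1,e_2$. Then $\cR(e_1,e_2)\zeta=iK_w\zeta+\eta$ with $\eta$ as above, and $T(e_1,e_2)$ lies in that plane. The Ricci identity therefore gives, at the maximum point,
\[[B_1,B_2]\psi=-dp_\zeta(\cR(e_1,e_2)\zeta)/q=-imK_w .\]
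From $(B_1-iB_2)(B_1+iB_2)\psi=0$ we conclude that
\[(B_1^2+B_2^2)\log|q|=-mK_w>0,\]
which is impossible at a maximum.
\end{proof}

We can now prove (ii). Expand $u=\sum u_j$ with $u_j\in H_j$, and put $a_j=\|F_-u_j\|^2$. For large $j$ we have $F_+u_j=-F_-u_{j+2}$. So Lemma \ref{high} gives $a_j\le(1+C'/j)a_{j+2}$. The products of the factors $1+C'/j$ grow at most polynomially, while $a_j$ decays faster than any power of $j$ because $u$ is smooth. Hence $a_j=0$ for all large $j$. Then $F_+u_j=0$ for large $j$, and so $u_j=0$.

If $u\neq0$, let $u_d$ be its last nonzero term. If $d\ge m$, then $F_+u_d=0$, contrary to Lemma \ref{ckt}. Thus $d\le m-1$. When $m=1$ this means that $u$ is a function on $M$, and $Fu$ is its differential. \qed

\section{Proof of Theorem C}

For functions on $SM$, write $r\sim r'$ if $r-r'=F_0u$ for a smooth $u$. Call a diffeomorphism $\Phi$ of $SM$ {\it admissible} if, for every $z$, the vector $V(z)=d(\pi\circ\Phi)F_0(z)$ is a positive multiple of the unit vector $\Phi(z)$. In that case $\Phi_*F_0$ is a positive multiple of a generalized thermostat $F$. Put
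\[I(\Phi)=(h\circ\pi\circ\Phi)\,|V|+\sigma(V).\]
If $I(\Phi)=F_0u$, then $F(u\circ\Phi^{-1})=h\circ\pi+\sigma$. So we need an admissible $\Phi$ with $I(\Phi)\sim0$. We first achieve this up to a small error, using one region of $M$, and then remove the error using another.

\subsection{Localization}

\begin{Lemma}\label{push}
Let $\cU\subset SM$ be an open set meeting every orbit of $F_0$. There are a compact set in $\cU$ and a constant $C$ such that every smooth $r$ satisfies $r\sim r'$ for some smooth $r'$ supported in that set, with $\|r'\|_{C^2}\le C\|r\|_{C^2}$.
\end{Lemma}

\begin{proof}
Let $\phi^0$ be the flow of $F_0$. Cover $SM$ by finitely many sets $\phi^0_{-t_i}(\cU)$ and take a subordinate partition of unity $\chi_i$. Any function is cohomologous to its translates by the flow, so $r'=\sum(\chi_ir)\circ\phi^0_{-t_i}$ works.
\end{proof}

There is an open set on which $h=0$ and $d\sigma$ has constant positive rank. By Darboux's theorem it contains a chart in which
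\[\sigma=x_1\,dx_2+\sigma'+df,\]
where $\sigma'$ is a form in the variables $x_3,\dots,x_n$ only. Fix disjoint open balls $O_1,O_2$ in this chart and set
\begin{align*}
\cU_1&=\{(x,v):x\in O_1,\ dx_3(v)>0\},\\
\cU_2&=\{(x,v):x\in O_2,\ dx_1(v)>0\}.
\end{align*}
A diffeomorphism of $M$ carries the trajectories of $F_0$ to those of a smoothly orbit equivalent generalized thermostat, which is reversible if $F_0$ is.

\begin{Lemma}\label{boxes}
After moving $F_0$ by a diffeomorphism of $M$, each of $\cU_1$ and $\cU_2$ meets every orbit.
\end{Lemma}

\begin{proof}
We first find $\tau\in C^\infty(M)$ which is not constant along any trajectory. Trajectories are immersed curves. So for each $z$ the linear map
\[\tau\mapsto\big(F_0^j(\tau\circ\pi)(z)\big)_{1\leq j\leq 2n}\]
is onto $\re^{2n}$. By compactness, one finite dimensional space $\mathcal V$ of functions suffices for all $z$. The zero set of the resulting submersion $\mathcal V\times SM\to\re^{2n}$ has dimension $\dim\mathcal V-1$. Any $\tau\in\mathcal V$ outside its projection will do.

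Every trajectory now crosses a level set of $\tau$ transversally. By compactness there are finitely many closed coordinate discs in level sets of $\tau$, each in a chart having $t=\tau$ or $t=-\tau$ as a coordinate, such that every trajectory crosses the interior of one of them with $dt>0$. This property survives small translations of the discs in the $t$-direction. So we can choose two such families with all discs in different level sets. Thicken the discs to disjoint closed coordinate ellipsoids.

By the disc theorem \cite[Chapter 8, \S3]{Hi}, two embeddings of a finite disjoint union of closed $n$-balls in $M$ differ by a diffeomorphism of $M$, provided that orientations match when $M$ is orientable. We use it to move the first family into $O_1$ and the second into $O_2$. We do this by affine maps under which $t$ becomes an increasing function of $x_3$ and of $x_1$ respectively. Orientations can be matched by reversing another coordinate.
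\end{proof}

On $O_1$ put $t=x_3$ and $y=(x_1,x_2,x_4,\dots,x_n)$. On $O_2$ put $t=x_1$ and $y=(x_2,\dots,x_n)$. The slope $w=dy/dt$ identifies $\cU_i$ with $O_i\times\re^{n-1}$. There $F_0=\nu G$, where $\nu=dt(v)>0$, $Gt=1$ and $Gy=w$.

A compactly supported diffeomorphism $\Phi(t,y,w)=(t,Y,W)$ of $\cU_i$, extended by the identity, is admissible exactly when $W=GY$. Since $h=0$ on $O_i$, we then have $I(\Phi)-I(\mathrm{id})=\nu\,\Gamma(\Phi,G)$, where
\[\Gamma(\Phi,G)=\big((\pi\circ\Phi)^*\sigma-\pi^*\sigma\big)(G).\]
We will use $\Gamma$ for non-admissible maps and other vector fields as well. Note that $\nu\,Gk\sim0$ for every compactly supported $k$.

\subsection{Spirals and corrugations}
The following averaging lemma is standard.

\begin{Lemma}\label{avg}
Let $G'$ be a vector field on $\cU_1$ with $G't=1$. Let $P(s,z)$ be smooth, $2\pi$-periodic in $s$, and zero for $z$ outside a compact subset of $\cU_1$. Let $\bar P(z)$ be its mean in $s$. Then
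\[P(t/\varepsilon,z)=\bar P(z)+G'k_\varepsilon+r_\varepsilon,\]
where $k_\varepsilon,r_\varepsilon$ are supported in the same compact set and $\|r_\varepsilon\|_{C^2}=O(\varepsilon)$.
\end{Lemma}

\begin{proof}
Write $P-\bar P=\partial_sP_1$ with $P_1$ of mean zero. Then
\[(P-\bar P)(t/\varepsilon,\cdot)=G'\big(\varepsilon P_1(t/\varepsilon,\cdot)\big)-\varepsilon(G'P_1)(t/\varepsilon,\cdot),\]
and $G'P_1$, computed with $s$ fixed, again has mean zero. After three such steps the remainder is $\varepsilon^3\tilde P(t/\varepsilon,\cdot)$ with $\tilde P$ periodic.
\end{proof}

The next lemma is where we need $n\geq3$. It writes a map which may be far from injective as an average of diffeomorphisms. Split $w=(\omega,w')\in\re^2\times\re^{n-3}$.

\begin{Lemma}\label{loop}
Let $K:\cU_1\to\re^2\times\{0\}$ be smooth with compact support. There is a smooth family $\psi_s:\cU_1\to\re^{n-1}$, $2\pi$-periodic in $s$, such that:
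\begin{enumerate}
\item $\psi_s-w$ takes values in $\re^2\times\{0\}$ and vanishes outside a fixed compact set;
\item the mean of $\psi_s$ in $s$ is $w+K$;
\item $\partial_w\psi_s$ is everywhere invertible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose periodic functions $\alpha,\beta$ with means $1$ and $0$, such that $|\beta|\le1$ and $\beta=1$ on the support of $\alpha$. Choose a compactly supported $\chi(t,y,w')$ with values in $[0,1]$, equal to $1$ on the support of $K$. Fix $L>1+\sup\|\alpha\,\partial_\omega K\|$, and fix $r_0$ such that $|\omega|<r_0$ on the support of $K$. Since $\int^\infty dr/r=\infty$, there is a smooth compactly supported $\ell:[0,\infty)\to[0,L]$ with $\ell=L$ on $[0,r_0]$ and $|r\ell'(r)|\le1$. Identify $\re^2$ with $\mathbb C$ and put
\[\psi_s=w+\alpha(s)K+\big(i\beta(s)\,\chi\,\ell(|\omega|)\,\omega,\ 0\big).\]
Properties (1) and (2) are clear.

As $\psi_s$ preserves $w'$, only the derivative in $\omega$ matters for (3). On the support of $\alpha K$ it is $1+iL+\alpha\,\partial_\omega K$, which is invertible by the choice of $L$. Off this support the map is $\omega\mapsto(1+ib\ell(r))\omega$, where $r=|\omega|$ and $b=\beta\chi\in[-1,1]$ does not depend on $\omega$. Its Jacobian determinant is
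\[1+b^2\ell^2+b^2r\ell\ell'\ge1+b^2(\ell^2-\ell)\ge\tfrac34 .\qedhere\]
\end{proof}

\begin{Theorem}\label{approx}
Given $a\in C_c^\infty(\cU_1)$, there are admissible diffeomorphisms $\Phi$, compactly supported in $\cU_1$, such that
\[I(\Phi)-I(\mathrm{id})\sim\nu a+r\]
with $\|r\|_{C^2}$ as small as we please.
\end{Theorem}

\begin{proof}
Suppose that a compactly supported diffeomorphism $\Psi$ of $\cU_1$ preserves $t$ and displaces $y$ by $c=(c_1,c_2,0,\dots,0)$. Let $G'$ be a vector field with $G'y=A$. From $\sigma=y_1\,dy_2+\sigma'+df$ we get
\begin{equation}\label{gain}
\Gamma(\Psi,G')=c_1G'c_2+c_1A_2-c_2A_1+G'k,
\end{equation}
where $k=y_1c_2+f\circ\pi\circ\Psi-f\circ\pi$ has compact support.

{\it Step 1.} Take $\chi\in C_c^\infty(\cU_1)$ equal to $1$ on the support of $a$, and set
\[\Psi(t,y,w)=(t,y+c,w),\qquad c=\sqrt\varepsilon\,\big(a\cos(t/\varepsilon),\,2\chi\sin(t/\varepsilon),\,0,\dots,0\big).\]
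For small $\varepsilon$ this is a diffeomorphism, since it is uniformly $C^1$-close to the identity on each slice $t=\mathrm{const}$. By (\ref{gain}),
\[\Gamma(\Psi,G)=2a\cos^2(t/\varepsilon)+\sqrt\varepsilon\,P_1(t/\varepsilon,\cdot)+\varepsilon P_2(t/\varepsilon,\cdot)+Gk,\]
where $P_1,P_2$ are as in Lemma \ref{avg} and independent of $\varepsilon$. That lemma gives $\nu\,\Gamma(\Psi,G)\sim\nu a+r_1$ with $\|r_1\|_{C^2}=O(\sqrt\varepsilon)$. Fix $\varepsilon$ small.

The map $\Psi$ need not be admissible. The field $G_1=\Psi_*G$ satisfies $G_1t=1$ and $G_1y=w+K$, where $K=(Gc)\circ\Psi^{-1}$ is as in Lemma \ref{loop}.

{\it Step 2.} Let $\psi_s$ be given by Lemma \ref{loop}, and put
\[\gamma(s,\cdot)=\int_0^s(\psi_{s'}-w-K)\,ds' .\]
This function is periodic in $s$, compactly supported in $\cU_1$, and takes values in $\re^2\times\{0\}$. For $\eta>0$ define $\Xi=(t,Y,W)$ by
\[Y=y+\eta\gamma(t/\eta,\cdot),\qquad W=G_1Y=\psi_{t/\eta}+\eta\,(G_1\gamma)(t/\eta,\cdot).\]
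The Jacobian determinant of $\Xi$ is $\det\partial_w\psi_{t/\eta}+O(\eta)$. So for small $\eta$ the map $\Xi$ is a local diffeomorphism, equal to the identity outside a compact subset of $\cU_1$. Its extension by the identity to $\re^{2n-1}$ is proper, hence a covering, hence a diffeomorphism. Thus $\Xi$ is a diffeomorphism of $\cU_1$. Since $W=G_1Y$, the composition $\Phi=\Xi\circ\Psi$ is admissible.

By (\ref{gain}),
\[\Gamma(\Xi,G_1)=\eta P_3(t/\eta,\cdot)+\eta^2P_4(t/\eta,\cdot)+G_1k',\]
with $P_3,P_4$ independent of $\eta$. By Lemma \ref{avg} this equals $G_1k''+r_2$, where $k''$ has compact support, $r_2$ has support in a fixed compact set, and $\|r_2\|_{C^2}=O(\eta)$. Finally,
\[\Gamma(\Phi,G)=\Gamma(\Psi,G)+\Gamma(\Xi,G_1)\circ\Psi .\]
As $\Psi$ is fixed, it remains to take $\eta$ small.
\end{proof}

\subsection{End of the proof}
We claim that for every $r_0\in C^\infty(SM)$ there is an admissible $\Phi$, compactly supported in $\cU_1\cup\cU_2$, with
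\begin{equation}\label{any}
I(\Phi)-I(\mathrm{id})\sim r_0 .
\end{equation}
By Lemma \ref{push}, $r_0\sim\nu a$ with $a\in C_c^\infty(\cU_1)$. Theorem \ref{approx} gives $\Phi_1$ with $I(\Phi_1)-I(\mathrm{id})\sim r_0+r$, where $r$ is as small in $C^2$ as we wish. By Lemma \ref{push} again, $r\sim\nu b$, where $b$ is $C^2$-small and supported in a fixed compact subset of $\cU_2$. With $e_1=(1,0,\dots,0)$, the map
\[\Phi_2(t,y,w)=(t,\ y+be_1,\ w+(Gb)e_1)\]
is then $C^1$-close to the identity, and so is an admissible diffeomorphism. On $O_2$ we have $\sigma=t\,dy_1+\sigma'+df$. Therefore
\[\Gamma(\Phi_2,G)=-b+G\big(tb+f\circ\pi\circ\Phi_2-f\circ\pi\big),\]
and $I(\Phi_2)-I(\mathrm{id})\sim-r$. The supports of $\Phi_1$ and $\Phi_2$ are disjoint, so $\Phi=\Phi_1\circ\Phi_2$ satisfies (\ref{any}). Taking $r_0=-I(\mathrm{id})$ proves the first assertion of Theorem C.

Suppose now that $F_0$ is reversible and $h=0$. Apply (\ref{any}) with $r_0=-\sigma/2$. The map $\Phi'=\iota\circ\Phi\circ\iota$ is admissible, its support is disjoint from that of $\Phi$, and $I(\Phi')=-I(\Phi)\circ\iota$. The operation $r\mapsto-r\circ\iota$ fixes $\sigma$ and preserves the relation $\sim$. Hence $I(\Phi')-\sigma\sim-\sigma/2$, and $I(\Phi\circ\Phi')\sim0$. Since $\Phi\circ\Phi'$ commutes with $\iota$, the resulting thermostat is reversible. \qed

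\begin{Remark}{\rm
Isoenergetic dynamics with potential $W$, on an energy level $h_0>\max W$, is a time change of the Gaussian thermostat with field $(E-\nabla W)/(2(h_0-W))$ \cite[Theorem 2.4]{W3}. Theorems A and B(i) therefore apply to it, with the hypotheses imposed on this field.

As for the case left open, an Anosov Gaussian thermostat with zero entropy production and no global potential would have $n\geq3$ and, by Theorem \ref{ident} and the proof of Theorem A, an indefinite form $Q$. We do not know whether such a thermostat exists.}
\end{Remark}

\end{document}
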